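\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\w}{\omega}
\newcommand{\Mgl}{\mathcal{M}_{g,l}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\bhat}{\hat{\beta}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tmu}{\widetilde{\mu}}
\newcommand{\fiber}{\mu^{-1}(\{1\})}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
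\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Decomposable representations and strata]{Decomposable representations and the strata of moduli spaces associated to surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Mgl$ be the moduli space of representations of a punctured surface group into a compact connected Lie group $U$. Schaffhauser constructed an anti-symplectic involution $\bhat$ of $\Mgl$, showed that it has a fixed point, and left open which strata contain one. We give a necessary and sufficient condition, of a purely homotopical nature, valid for every compact quasi-Hamiltonian space. We deduce that decomposable representations form a non-empty Lagrangian submanifold of the principal stratum of every connected component of $\Mgl$. For generic conjugacy classes, a connected component of a stratum contains a fixed point as soon as it is $\bhat$-stable, but this fails for special classes. Finally, $\Fix(\bhat)$ meets every stratum of every $\Mgl$ if and only if $[U,U]$ is a product of special unitary groups.
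\end{abstract}

\maketitle

\section{Introduction}

This article determines which strata of the moduli space
$$\Mgl:=\mathrm{Hom}_{\calC}(\pi_{g,l},U)/U$$
are met by the Lagrangian subspace constructed by Schaffhauser in \cite{S1}. Here $U$ is a compact connected Lie group, $\pi_{g,l}$ is the fundamental group of a surface of genus $g\geq0$ with $l\geq 0$ punctures, and the loops around the punctures are sent to given conjugacy classes $\calC_1,\dots,\calC_l$. By \cite{AMM}, $\Mgl$ is the quotient $\fiber/U$ of the quasi-Hamiltonian space
\begin{equation}\label{M}
M=(U\times U)^g\times\calC_1\times\cdots\times\calC_l,\qquad \mu(a,b,c)=\prod_{i=1}^g[a_i,b_i]\prod_{j=1}^lc_j .
\end{equation}

\begin{definition}[Strata and pieces]
A \emph{stratum} of $\fiber/U$ is a non-empty set consisting of all classes $[x]$ whose stabilizer $U_x$ is conjugate to a given subgroup. A \emph{piece} is a connected component of a stratum.
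\end{definition}

Each piece is a symplectic manifold. Fix a maximal torus $T\subset U$ and an involutive automorphism $\tau$ of $U$ \emph{of maximal rank}, with $\tau(t)=t^{-1}$ on $T$. To $\tau$ is attached in \cite{S1} an involution $\beta$ of $M$, which induces an anti-symplectic involution $\bhat$ of $\Mgl$. The main theorem of that paper says that $\Fix(\bhat)$ is non-empty if $\Mgl$ is, and that its intersection with each stratum is empty or Lagrangian. This allows $\Fix(\bhat)$ to be a single singular point. Accordingly, two questions are left open there. Which strata meet $\Fix(\bhat)$ (\cite[\S3.2]{S1})? Are there irreducible decomposable representations for arbitrary $g$ and $l$ (\cite[\S6.3]{S1})?

To answer them, we let $\hU:=U\rtimes\langle\tau\rangle=U\sqcup U\tau$ act on $M$, with $\tau$ acting as $\beta$. A class $[x]$ lies in $\Fix(\bhat)$ exactly when $x$ is fixed by some $s\in U\tau$, and $x$ is \emph{decomposable} when one can take $s^2=1$. We write $\calE\subset\Fix(\bhat)$ for the set of decomposable classes. Given a closed subgroup $K\subset U$, we denote by $M^K$ its fixed-point set, by $H:=\Z_U(K)$ its centralizer and by $G$ the identity component of $H$. We call $s\in U\tau$ \emph{admissible for} $K$ if $sKs^{-1}=K$ and $s^2\in K$. We will proceed by:
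\begin{enumerate}
\item[1.] moving an $s$-fixed point of $M^K$ into the fibre $\fiber$ (section \ref{global});
\item[2.] perturbing it, inside this fibre, into the required piece (section \ref{charac});
\item[3.] working out the resulting condition for surface groups (sections \ref{existence} and \ref{counter}).
\end{enumerate}
The first two steps give our main result.

\begin{theorem}[The pieces met by $\Fix(\bhat)$]\label{main}
Let $x\in\fiber$ have stabilizer $K$, and let $X$ be the piece containing $[x]$. Then $X$ meets $\Fix(\bhat)$ if and only if there exist an element $s\in U\tau$ admissible for $K$ and a path $\gamma$ in $M^K$ such that:
\begin{enumerate}
\item[(i)] $\gamma$ joins $x$ to a point fixed by $s$;
\item[(ii)] $\mu\circ\gamma$ is homotopic in $G$, with fixed end points, to a path in the set $\{h\in G\ |\ shs^{-1}=h^{-1}\}$.
\end{enumerate}
The piece $X$ meets $\calE$ if and only if one can moreover take $s^2=1$. Both statements hold for every compact quasi-Hamiltonian $U$-space with a compatible form-reversing involution, and for $\tau$ of any rank.
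\end{theorem}

The end point of $\gamma$ is not required to satisfy $\mu=1$. Thus the surface relation contributes nothing beyond the homotopy condition (ii). Our first application shows that $\Fix(\bhat)$ always has the dimension expected of a Lagrangian.

\begin{theorem}[The principal pieces]\label{principal}
For all $U$, $g$, $l$ and $\calC_1,\dots,\calC_l$, each connected component $N$ of $\Mgl$ has an open dense piece $P$, and $\calE\cap P$ is a non-empty Lagrangian submanifold of $P$. If $N$ contains an irreducible representation, it contains an irreducible decomposable one. If $N$ contains a representation with dense image, it contains a decomposable one with dense image.
\end{theorem}

Irreducible means that the stabilizer is the center $\Z(U)$. Such representations need not exist, as the case $U=U(2)$, $g=1$, $l=0$ shows. Next, call an element, or its conjugacy class, \emph{regular} if its centralizer is a maximal torus. These are the generic classes of \cite{S1}.

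\begin{theorem}[Generic conjugacy classes]\label{generic}
Assume that $l\geq1$ and that all the $\calC_j$ are regular. Let $x=(a,b,c)\in\fiber$ have stabilizer $K$ and let $X$ be the piece containing $[x]$. The following are equivalent:
\begin{enumerate}
\item[(i)] $X$ meets $\calE$;
\item[(ii)] $\bhat(X)=X$;
\item[(iii)] $a_i^{-1}b_i\in G$ for $i=1,\dots,g$.
\end{enumerate}
In particular, if $g=0$, every piece meets $\calE$.
\end{theorem}

For other classes, a $\bhat$-stable piece may have no fixed point at all (proposition \ref{PU8}). Finally, one would like to remove the word ``empty'' from the theorem of \cite{S1}. We find exactly the groups for which this is possible.

\begin{theorem}[The groups for which every stratum is met]\label{groups}
The following are equivalent:
\begin{enumerate}
\item[(i)] for all $g,l$ and all classes $\calC_j$, every stratum of $\Mgl$ meets $\calE$;
\item[(ii)] for all classes $\calC_j$, every stratum of $\mathcal{M}_{0,4}$ meets $\Fix(\bhat)$;
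\item[(iii)] $[U,U]$ is a direct product of special unitary groups.
\end{enumerate}
If (i) and (ii) are restricted to families containing at least one regular class, each of them is equivalent to:
\begin{enumerate}
\item[(iii$'$)] $H^*(U;\ZZ)$ is torsion-free, that is, $[U,U]$ is a direct product of special unitary and symplectic groups.
\end{enumerate}
\end{theorem}

For $U=U(n)$ and $g=0$, irreducible decomposable representations were obtained by Falbel and Wentworth \cite{FW}. Ho \cite{Ho} studies real loci for closed surfaces, and Foth \cite{Fo} compares the fixed locus in a symplectic quotient with the quotient of the fixed locus. Later work treats real loci in terms of bundles on real curves: see \cite{BHH,SS} for vector bundles, \cite{BS} for parabolic vector bundles, and \cite{BGH} for principal bundles on closed curves. To our knowledge, the strata containing real points had not been determined. The method of section \ref{global} goes back to Atiyah \cite{At} and Kirwan \cite{Ki} (see \cite{BTW} for group-valued momentum maps), and to Duistermaat \cite{Du} and O'Shea and Sjamaar \cite{OS} in the presence of an involution. Section \ref{charac} rests on the local model used by Sjamaar and Lerman \cite{SL}, to whom the existence of an open dense piece in a symplectic quotient is due.

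\section{Decomposable representations and their stabilizers}\label{setup}

In this section, we recall the involution $\beta$ and describe the manifolds $M^K$.

\subsection{The involution $\beta$}

We fix a $\hU$-invariant scalar product on $\fu$. A quasi-Hamiltonian $U$-space \cite{AMM} is a $U$-manifold $M$ with an invariant $2$-form $\w$ and an equivariant map $\mu:M\to U$ such that
$$d\w=-\mu^*\chi,\qquad \iota_{\xi^\sharp}\w=\tfrac12\mu^*(\theta^L+\theta^R\,|\,\xi),\qquad \ker\w_x=\{\xi_x^\sharp\ |\ \Ad_{\mu(x)}\xi=-\xi\}.$$
Here $\chi$ is the Cartan $3$-form and $\theta^L,\theta^R$ are the Maurer-Cartan forms. An involution $\beta$ of $M$ is \emph{compatible} if $\beta(u.x)=\tau(u).\beta(x)$ and $\mu(\beta(x))=\tau(\mu(x))^{-1}$. It is \emph{form-reversing} if $\beta^*\w=-\w$. The action of $\hU$ and the set $\calE$ are then defined as in the introduction.

For the space (\ref{M}), set $q_j=c_{j+1}\cdots c_l$ and $p_i=[a_{i+1},b_{i+1}]\cdots[a_g,b_g]c_1\cdots c_l$. The involution of \cite[\S4.1]{S1} is compatible and form-reversing, and the resulting action of $s\in U\tau$ is
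\begin{equation}\label{action}
a_i\mapsto s\,(p_i^{-1}b_ip_i)\,s^{-1},\quad b_i\mapsto s\,(p_i^{-1}a_ip_i)\,s^{-1},\quad c_j\mapsto s\,(q_j^{-1}c_j^{-1}q_j)\,s^{-1}.
\end{equation}
Decomposability is defined in \cite{S1} by factorizations into symmetric elements. For $g=0$ these read $c_j=w_jw_{j+1}^{-1}$, with $\tau(w_j)=w_j^{-1}$ and $w_{l+1}=w_1$. It is shown in \cite[\S4.2]{S1} to be equivalent to $\beta(x)=\varphi.x$ with $\tau(\varphi)=\varphi^{-1}$. This is our definition, with $s=\varphi^{-1}\tau$.

\begin{lemma}\label{lag}
For each piece $X$, the set $\calE\cap X$ is open and closed in $\Fix(\bhat)\cap X$. Each of these two sets is empty or a Lagrangian submanifold of $X$.
\end{lemma}

\begin{proof}
If $X$ contains a fixed point, $\bhat$ restricts to an anti-symplectic involution of $X$, whose fixed-point set is Lagrangian. Let $[x],[x']\in\Fix(\bhat)\cap X$, with $[x']$ close to $[x]$. By the slice theorem, $\hU_{x'}$ is conjugate to a subgroup of $\hU_x$. These two groups have the same dimension and the same number of components, so they are conjugate. Hence $x'$ is decomposable if and only if $x$ is.
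\end{proof}

\subsection{The fixed-point set of a subgroup}

Let $K$ be a closed subgroup fixing $x\in\fiber$. We denote by $Y$ the connected component of $x$ in $M^K$. It is a $G$-stable closed submanifold, and $\mu(Y)\subset G$ by equivariance.

\begin{lemma}\label{Y}
The restrictions of $\w$ and $\mu$ make $Y$ a quasi-Hamiltonian $G$-space. If $s$ is admissible for $K$ and fixes a point of $Y$, it acts on $Y$ as an involution, compatible with the involutive automorphism $h\mapsto shs^{-1}$ of $G$.
\end{lemma}

\begin{proof}
The first two axioms restrict. The space $T_yY=(T_yM)^K$ is $\w$-orthogonal to its $K$-stable complement, so the kernel of $\w|_Y$ at $y$ is $(\ker\w_y)^K$. Averaging $\xi$ over $K$ gives the third axiom. The last assertion holds because $s^2\in K$ acts trivially on $M^K$ and on $G$.
\end{proof}

For the space (\ref{M}) and $x=(a,b,c)$, we have
\begin{equation}\label{Yformula}
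Y=\prod_i(a_iG\times b_iG)\times\prod_j\{hc_jh^{-1}\ |\ h\in G\}.
\end{equation}
Indeed, averaging over $K$ shows that the $G$-orbits are open in $\calC_j^K$.

The points of $\fiber$ with stabilizer exactly $K$ form a principal $\calN(K)/K$-bundle over the corresponding stratum (see \cite{SL} and \cite[\S3.1]{S1}). Lifting paths gives:

\begin{lemma}\label{lift}
Let $K=U_x$. Every point of the piece containing $[x]$ has a representative with stabilizer $K$ which is joined to $x$ by a path in $Y\cap\fiber$.
\end{lemma}

\section{Fixed points of involutions on the fibre $\fiber$}\label{global}

In this section, we carry out the first step. The following statement is akin to the real convexity theorems of \cite{OS,S2}. The one in \cite{S2} assumes a simply connected group and an involution of maximal rank, and centralizers inherit neither property, so we give a direct proof.

\begin{proposition}\label{fibre}
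Let $G$ be a compact connected Lie group with an isometric involutive automorphism $\theta$, and let $(Y,\w,\mu)$ be a compact quasi-Hamiltonian $G$-space with a compatible involution $\beta$. Let $\gamma$ be a path from $x\in\fiber$ to a fixed point of $\beta$. Assume that $\mu\circ\gamma$ is homotopic, with fixed end points, to a path in $\{h\ |\ \theta(h)=h^{-1}\}$. Then the connected component of $x$ in $\fiber$ contains a fixed point of $\beta$.
\end{proposition}

\subsection{The energy function}

Let $\pi:\tG\to G$ be the universal cover, with its bi-invariant metric. It is the product of a compact simply connected group and a vector space, and $G$ acts on it by conjugation. In this section $\exp$ takes its values in $\tG$. Let $\tY$ be the connected component of $(x,1)$ in $\{(y,q)\in Y\times\tG\ |\ \mu(y)=\pi(q)\}$, and let $\tmu:\tY\to\tG$ be the second projection. The function
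$$f:=\mathrm{dist}(1,\tmu)^2$$
on $\tY$ is continuous, proper and $G$-invariant.

Call $\xi\in\fg$ \emph{short} if the eigenvalues of $\ad\xi$ have modulus at most $2\pi$. We use two classical facts \cite[\S5]{Bou}. Centralizers of elements of $\tG$ are connected. Two short vectors with the same exponential are conjugate, because the closed Weyl alcove parametrizes conjugacy classes. A logarithm of minimal norm is short, since a minimizing geodesic has no interior conjugate point. Hence the short logarithms of $q\in\tG$ are exactly those of minimal norm, and they form one orbit under the stabilizer of $q$.

Fix $y\in\tY$, set $q=\tmu(y)$, and let $\xi$ be a short logarithm of $q$. Let $L\subset G$ be the stabilizer of $q$, which is connected, and let $B$ be a small open ball about $0$ in its Lie algebra $\fl$. On $S:=\tmu^{-1}(q\exp B)$, write $\tmu=q\exp\Phi$. By the cross-section theorem \cite[Proposition 7.1 and Remark 3.2]{AMM}, $S$ is a Hamiltonian $L$-manifold with momentum map $\Phi$, and $G\times_LS\to\tY$ is an open embedding. Set
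$$F:=|\xi+\Phi|^2:S\to\R.$$

\begin{lemma}\label{minformula}
If $B$ is small enough, then $f(z)=\min_{k\in L}F(k.z)$ for all $z\in S$.
\end{lemma}

\begin{proof}
Let $\eta=\Phi(z)$. If $\xi'\in L.\xi$ minimizes $|\xi'+\eta|$, then $[\xi',\eta]=0$, so $\xi'+\eta$ is a logarithm of $q\exp\eta$. This gives one inequality.

Conversely, let $\zeta$ be a minimal logarithm of $q\exp\eta$. For $B$ small, the centralizer of $q\exp\eta$ in $\fg$ is the centralizer of $\eta$ in $\fl$. So $[\zeta,\eta]=0$, and $\zeta-\eta$ is a logarithm of $q$ of norm at most $|\xi|+2|\eta|$. The norms of the logarithms of $q$ form a discrete set. For $B$ small, $\zeta-\eta$ is therefore minimal, and it lies in $L.\xi$.
\end{proof}

Let $A\subset L$ be the torus generated by $\xi$. The function $\Phi^\xi:=(\xi\,|\,\Phi)$ is Morse-Bott, with critical set $S^A$ \cite{At}. Suppose that $dF_y=0$. Since $\Phi(y)=0$, the point $y$ is then fixed by $A$, and
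\begin{equation}\label{hess}
\Hess_yF=2\Hess_y\Phi^\xi+2|d\Phi_y|^2 .
\end{equation}
This form is $A$-invariant. It is non-negative on $E_0:=(T_yS)^A=\ker\Hess_y\Phi^\xi$.

\begin{lemma}\label{psd}
If $dF_y=0$ and $\Hess_yF\geq0$, then $y$ is a local minimum of $f$.
\end{lemma}

\begin{proof}
As $F$ is constant on $L.y$, the space $T_y(L.y)$ lies in the kernel of the non-negative form $\Hess_yF$. It is killed by $d\Phi_y$, so it lies in $E_0$ by (\ref{hess}). Hence $[\xi,\fl]\subset\fl_y$, and $A$ fixes the connected orbit $L.y$ pointwise.

The image $\fl_y^\perp$ of $d\Phi_y$ is thus contained in $[\xi,\fl]^\perp=\fl^A$. By equivariance, $d\Phi_y$ vanishes on the $A$-stable complement of $E_0$. Now (\ref{hess}) gives $\Hess_y\Phi^\xi\geq0$. So the critical manifold of $\Phi^\xi$ containing $L.y$ has index zero, and $\Phi^\xi\geq0$ on an $L$-stable neighbourhood of $L.y$. On this neighbourhood $F\geq|\xi|^2=f(y)$, and lemma \ref{minformula} concludes.
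\end{proof}

\begin{lemma}\label{descend}
Assume that $y$ is not a local minimum of $f$, and set $e=f(y)$. Then $y$ has an open neighbourhood $O$ such that $O\cap\{f<e\}$ lies in a single connected component of $\{f<e\}$ and $O\cap\{f=e\}$ contains no local minimum of $f$.
\end{lemma}

\begin{proof}
Let $y'\in L.y$. By lemma \ref{psd}, either $dF_{y'}\neq0$ or $\Hess_{y'}F$ has a negative direction. In the second case its negative space, for an $A$-invariant scalar product, is $A$-stable and has no non-zero $A$-fixed vector. It therefore has dimension at least $2$. The Morse lemma with parameters gives coordinates centered at $y'$ in which $F=e-|u|^2+\psi(v)$, with $u\in\R^2$ and $\psi(0)=0$.

In both cases, $y'$ has an open neighbourhood $O_{y'}\subset S$ on which $F$ has no local minimum, and such that $O_{y'}\cap\{F<e\}$ is connected. (In the second case, take $|u|<\varepsilon$ and $v$ in a ball on which $|\psi|<\varepsilon^2/4$.) Since $f\leq F$, this connected set lies in a component $D(y')$ of $\{f<e\}$. If $y''\in L.y\cap O_{y'}$, then $O_{y'}\cap O_{y''}$ meets $\{F<e\}$. So $D$ is locally constant, hence constant, on $L.y$.

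Choose an $L$-stable open neighbourhood $O'\subset\bigcup O_{y'}$ of $L.y$ and set $O=G.O'$. By lemma \ref{minformula}, each $z\in O$ is conjugate to some $z'\in O'$ with $F(z')=f(z)$. Both assertions follow, since the connected group $G$ preserves each component of $\{f<e\}$.
\end{proof}

\begin{lemma}\label{connected}
The set $f^{-1}(0)$ is connected and contains every local minimum of $f$.
\end{lemma}

\begin{proof}
Let $I_e$ be the set of local minima at level $e$. It is clearly open in $\{f\leq e\}$, and it is closed by lemma \ref{descend}. Since $f^{-1}(0)\neq\emptyset$, it suffices to show that every set $\{f\leq e\}$ is connected.

Consider locally constant functions with values in $\{0,1\}$. By properness, such a function on $\{f\leq e\}$ extends to $\{f<e+\varepsilon\}$ for some $\varepsilon>0$. Such a function on $\{f<e\}$ extends to $\{f\leq e\}$: give it the value $0$ on $I_e$, and extend it by continuity to the other points, using lemma \ref{descend}. By Zorn's lemma, any such function on $\{f\leq e\}$ extends to $\tY$. As $\tY$ is connected, it is constant.
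\end{proof}

\subsection{Minimizing the energy among fixed points}

\begin{proof}[Proof of proposition \ref{fibre}]
Lift $\theta$ to $\tG$ and let $\fp$ be its $(-1)$-eigenspace in $\fg$. The component of $1$ in the fixed-point set of the isometry $q\mapsto\theta(q)^{-1}$ is a complete totally geodesic submanifold, so it equals $\exp\fp$. Lift $\beta$ by $(y,q)\mapsto(\beta(y),\theta(q)^{-1})$. By hypothesis, the lift of $\gamma$ starting at $(x,1)$ ends in
$$R:=\{y\in\tY\ |\ \beta(y)=y,\ \tmu(y)\in\exp\fp\}.$$
So $\tY$ is $\beta$-stable, and $R$ is a non-empty open and closed subset of $\tY^\beta$. Let $y$ minimize $f$ on $R$.

Choose $\xi$ of minimal norm among the logarithms of $q=\tmu(y)$ lying in $\fp$. The operator $\ad\xi$ exchanges the two eigenspaces of $\theta$, so each eigenvalue $-\lambda^2\neq 0$ of $(\ad\xi)^2$ occurs on $\fp$. It gives a conjugate point of the geodesic $\exp(t\xi)$ of $\exp\fp$ at time $2\pi/|\lambda|$. Hence $\xi$ is short.

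Form $S$ and $F$ with this $\xi$. Then $\beta$ preserves $S$, and $\Phi\circ\beta=-\theta\circ\Phi$, so $F\circ\beta=F$. On $S\cap R$ we have $F\geq f\geq f(y)=F(y)$. Hence $dF_y=0$, and $\Hess_yF$ is non-negative on the $\beta$-fixed vectors.

Let $E_-$ be the negative space of $\Hess_yF$, for a scalar product invariant under $A$ and $\beta$. It is stable under both, and $\beta=-1$ on it. Since $\beta a=a^{-1}\beta$ for $a\in A$, the torus $A$ acts trivially on $E_-$. Thus $E_-\subset E_0$, which forces $E_-=0$. By lemma \ref{psd}, $y$ is a local minimum of $f$ on $\tY$. By lemma \ref{connected}, $y$ and $(x,1)$ both lie in the connected set $f^{-1}(0)$, which projects into $\fiber$.
\end{proof}

\section{Characterization of the pieces containing fixed points}\label{charac}

In this section, we prove theorem \ref{main}. Here $M$ is any compact quasi-Hamiltonian $U$-space with a compatible form-reversing involution, and $\tau$ has any rank. The fixed point provided by proposition \ref{fibre} may have too large a stabilizer, so we have to perturb it.

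\subsection{The local model}

Let $z\in\fiber$, $C=U_z$ and $\hC=\hU_z$. Near $\fiber$, the form $\w-(\log\mu)^*\varpi$ is symplectic with momentum map $\log\mu$, where $\varpi$ is the $2$-form on $\fu$ of \cite[\S3.3]{AMM}. The form $\varpi$ is $\hU$-invariant and changes sign under $-\mathrm{Id}$, so $U\tau$ reverses this symplectic form.

We apply the Marle-Guillemin-Sternberg normal form \cite[\S2]{SL} along the isotropic orbit $U.z$. Its proof, by an invariant metric and Moser's argument, is equivariant for a compact group which preserves the form up to sign, because both sides of Moser's equation change by the same sign (compare \cite{OS}). We obtain:
\begin{itemize}
\item a Hermitian space $V$ with an isometric action of $\hC$, complex linear on $C$ and antilinear on $\hC\setminus C$, whose quadratic momentum map $\Phi_V$ has zero set $V_0$;
\item a $\hC$-equivariant embedding $\iota$ of a ball $B\subset V$ into $M$, with $\iota(0)=z$, which induces an open embedding $U\times_C(B\cap V_0)\to\fiber$.
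\end{itemize}
The complex structure is the one determined by the symplectic form of $V$ and a $\hC$-invariant scalar product.

Let $\Pi:V\to V/\!/C^{\C}$ be the affine quotient. We use the following results of Kempf, Ness and Neeman (see \cite{Ne,Sw}). The map $\Pi$ induces a homeomorphism $V_0/C\simeq V/\!/C^{\C}$. The gradient flow of $-|\Phi_V|^2$ converges to a continuous retraction $r:V\to V_0$ with $\Pi\circ r=\Pi$. By construction $r$ is $\hC$-equivariant, and $|r(v)|\leq|v|$ by Euler's identity.

\begin{proposition}\label{local}
Let $K\subset U$ be a closed subgroup and let $Z$ be a connected component of $M^K\cap\fiber$.
\begin{enumerate}
\item[(i)] There is a unique piece $X(Z)$ containing the image of an open dense subset of $Z$.
\item[(ii)] If $z\in Z$ has stabilizer exactly $K$, then $[z]\in X(Z)$.
\item[(iii)] If $s$ is admissible for $K$, every $s$-fixed point of $Z$ is a limit of $s$-fixed points of $Z$ lying over $X(Z)$.
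\end{enumerate}
\end{proposition}

\begin{proof}
Take the local model at $z\in Z$, so that $K\subset C$. For a closed subgroup $K'\subset C$, the set $\Pi(V^{K'})$ is constructible. It equals $\Pi(V_0\cap V^{K'})$, which is closed for the usual topology. So it is Zariski closed. Its preimage $\Sigma_{K'}\subset V$ consists of the $v$ such that the stabilizer of $r(v)$ contains a conjugate of $K'$.

Let $K'$ run through the finitely many isotropy types of $V$, and remove from $V^K$ those $\Sigma_{K'}$ which do not contain it. What remains is a non-empty Zariski open set $\Omega\subset V^K$, on which the isotropy type of $r(v)$ is constant. The set
$$\Omega\cap B\cap V_0=r(\Omega\cap B)$$
is connected, and it is open and dense in $V^K\cap B\cap V_0=r(V^K\cap B)$. It therefore lies over a single piece.

A neighbourhood of $z$ in $Z$ is parametrized by $\exp(\eta).\iota(v)$, with $\eta\in(\fu_z^\perp)^K$ small and $v\in V^K\cap B\cap V_0$. So an open dense subset of this neighbourhood lies over one piece. This piece is unique and depends on $z$ in a locally constant way, which proves (i).

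If $C=K$, then $\Omega=V^K$ contains $0$, which proves (ii).

If $s$ is admissible and fixes $z$, it acts on $V^K$ as an antilinear involution. Its fixed space is a real form of $V^K$, so it contains arbitrarily small $v\in\Omega$. The points $\iota(r(v))$ prove (iii).
\end{proof}

\subsection{The characterization}

\begin{proof}[Proof of theorem \ref{main}]
Assume that $X$ meets $\Fix(\bhat)$. By lemma \ref{lift}, there is a path $\gamma$ in $M^K\cap\fiber$ from $x$ to a point $y$ which has stabilizer $K$ and is fixed by some $s\in U\tau$. Since $K$ has index two in $\hU_y$, the element $s$ is admissible. The path $\mu\circ\gamma$ is constant. If $X$ meets $\calE$, we may take $[y]\in\calE$ and $s^2=1$.

Conversely, let $s$ and $\gamma$ be given, and let $Z$ be the component of $x$ in $M^K\cap\fiber$. By lemma \ref{Y} and proposition \ref{fibre}, $s$ fixes a point of $Z$. By proposition \ref{local}, it fixes a point lying over $X(Z)=X$.
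\end{proof}

Condition (ii) of the theorem is automatic in the following situation.

\begin{corollary}\label{maxrank}
Let $K$ be a $\tau$-stable closed subgroup fixing $x\in\fiber$, and let $Z$ be the component of $x$ in $M^K\cap\fiber$. Assume that $\tau$ inverts a maximal torus $T_G$ of $G$, and that $Y$ contains a fixed point $y$ of $\beta$ with $\mu(y)\in T_G$. Then $X(Z)$ meets $\calE$.
\end{corollary}

\begin{proof}
Since $\pi_1(T_G)\to\pi_1(G)$ is onto, any path in $G$ from $1$ to $\mu(y)$ is homotopic to a path in $T_G$. Apply propositions \ref{fibre} and \ref{local} with $s=\tau$.
\end{proof}

\section{Existence of decomposable representations in a given piece}\label{existence}

From now on, $M$ is the space (\ref{M}) and $\tau$ inverts $T$. In this section, we apply corollary \ref{maxrank} in three cases.

\subsection{The case of a principal piece}

\begin{proof}[Proof of theorem \ref{principal}]
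Take $K=\{1\}$, so that $Y=M$ and $G=U$. The preimage $Z$ of $N$ is a connected component of $\fiber$. The piece $P=X(Z)$ is dense in $N$ and locally closed, hence open. Choose $t_j\in\calC_j\cap T$. The point $(1,\dots,1,t_1,\dots,t_l)$ is fixed by $\beta$ and is sent into $T$ by $\mu$. Corollary \ref{maxrank} and lemma \ref{lag} give the first assertion.

The irreducible classes form an open stratum, if there are any. Its pieces are open, so any of them contained in $N$ equals $P$. This gives the second assertion.

Assume now that $N$ contains a representation with dense image. It is irreducible, so it lies in $P$. The map $\mu$ takes its values in a coset of $[U,U]$, and is a submersion to this coset at irreducible points \cite[Proposition 4.1]{AMM}. So the preimage of $P$ is a connected analytic manifold.

Let $\Gamma\neq U$ be a closed subgroup. By the Peter-Weyl theorem, it fixes a non-zero vector in some non-trivial irreducible $U$-module. Fixing a non-zero vector in this module is an analytic condition on a representation, which fails if the image is dense. Hence the set $P_\Gamma\subset P$ of classes of representations into $\Gamma$ has empty interior.

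Each $\calC_j\cap\Gamma$ is a finite union of conjugacy classes of $\Gamma$. So $\Gamma^{2g}\times\prod(\calC_j\cap\Gamma)$ is a quasi-Hamiltonian $\Gamma$-space for the restricted structure. Open subsets of the pieces of its quotient map to $P$, preserving the symplectic forms, and their images make up $P_\Gamma$. Thus $P_\Gamma$ is a countable union of symplectic submanifolds of positive codimension. None of these contains a non-empty open subset of the Lagrangian $\calE\cap P$. There are only countably many $\Gamma$ up to conjugacy, so Baire's theorem gives a point of $\calE\cap P$ outside all the $P_\Gamma$.
\end{proof}

\subsection{The case where the stabilizer lies in a torus}

\begin{proposition}\label{toral}
Let $x=(a,b,c)\in\fiber$ have stabilizer $K\subset T$. Then $\tau$ preserves $K$ and $H$, and acts trivially on $H/G$. If $c_j\in G$ and $a_i^{-1}b_i\in G$ for all $i,j$, the piece containing $[x]$ meets $\calE$.
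\end{proposition}

\begin{proof}
As $\tau$ inverts $T$, it preserves $K$ and $H$. The torus $T$ is maximal in $G$, so each component of $H$ contains some $n$ normalizing $T$. The element $\tau(n)n^{-1}$ centralizes $T$, hence equals $t^2$ for some $t\in T$. Then $\tau(tn)=tn$. So each component of $H$ contains a $\tau$-fixed element.

Choose such an element $n_i$ in $a_iG=b_iG$. Choose $t_j\in T$ conjugate to $c_j$ in $G$, and $w\in T$ with $w^2=t_1\cdots t_l$. Set $m_i=wn_iw^{-1}$ and
$$y=(m_1,m_1,\dots,m_g,m_g,t_1,\dots,t_l).$$
Then $y\in Y$ by (\ref{Yformula}), and $\mu(y)=w^2\in T$. At $y$, all the $p_i$ equal $w^2$, and $\tau(w^{-2}m_iw^2)=m_i$. So $\beta(y)=y$ by (\ref{action}), and corollary \ref{maxrank} applies.
\end{proof}

\begin{proof}[Proof of theorem \ref{generic}]
Conjugate $x$ so that $c_l\in T$. Then $K\subset T$. The centralizer of each $c_j$ is a torus containing $K$, so it lies in $G$, and $c_j\in G$. Thus (iii) implies (i) by proposition \ref{toral}. Clearly (i) implies (ii).

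Assume (ii). By lemma \ref{lift}, $u.\beta(x)\in Y$ for some $u\in U$. The last coordinate of $\beta(x)$ is $c_l$, so $uc_lu^{-1}$ is conjugate to $c_l$ in $G$. Hence $u\in GT=G$, and $\beta(x)\in Y$. Since $\tau$ acts trivially on $H/G$, formula (\ref{action}) gives $a_iG=p_i^{-1}b_ip_iG$. Now $p_g\in G$. If $p_i\in G$, then $a_iG=b_iG$, and so $p_{i-1}=[a_i,b_i]p_i\in G$. Descending induction proves (iii).
\end{proof}

\begin{corollary}\label{torsionfree}
If $[U,U]$ is a product of special unitary and symplectic groups and some $\calC_j$ is regular, then every piece meets $\calE$.
\end{corollary}

\begin{proof}
Every stabilizer is conjugate to some $K\subset T$. The centralizer of a set of diagonal matrices is a group $S(\prod U(n_k))$ in $SU(n)$, and a product of unitary and symplectic groups in $Sp(n)$. So $H$ is connected, and proposition \ref{toral} applies.
\end{proof}

\subsection{The case where $[U,U]$ is a product of special unitary groups}

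\begin{proposition}\label{typeA}
Assume that $[U,U]=\prod_kSU(n_k)$. Then every stratum meets $\calE$, and a piece meets $\calE$ if and only if it is $\bhat$-stable. If $g=0$, or if $\Z(U)$ is connected, every piece meets $\calE$.
\end{proposition}

\begin{proof}
Involutions of maximal rank are conjugate under $U$, since two which invert $T$ differ by $\Ad t^2$ with $t\in T$. Replacing $\tau$ by a conjugate in $\hU$ does not change the action (\ref{action}). We may thus assume that $\tau$ is complex conjugation on each $SU(n_k)$ and that $T$ is the diagonal torus.

Let $x=(a,b,c)\in\fiber$ have stabilizer $K$ and piece $X$. The components in $SU(n_k)$ of its coordinates are defined up to scalars, and generate a unital $*$-algebra $\mathcal{A}_k$ of matrices. After conjugating $x$, each $\mathcal{A}_k$ has the standard form $\bigoplus_m M_{d_m}(\C)\otimes 1_{e_m}$. Denoting its commutant by $\mathcal{A}_k'$, we have
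$$K=\Z(U)^0\prod_k\big(\mathcal{A}_k'\cap SU(n_k)\big),\qquad H=\Z(U)^0\prod_k\big(\mathcal{A}_k\cap SU(n_k)\big).$$
So $K$ is $\tau$-stable, and $T_G:=(T\cap H)^0$ is a maximal torus of $G$. The unitary group of $\mathcal{A}_k$ is connected, so $H/\Z(U)$ is connected, that is, $H=\Z(U)G$. Consequently $H/G$ is abelian, $\calN(K)$ acts trivially on it, and $\tau$ acts on it by inversion.

Assume that $\bhat(X)=X$. As $\beta(x)$ has stabilizer $K$, lemma \ref{lift} gives $u\in\calN(K)$ with $u.\beta(x)\in Y$. By (\ref{action}),
\begin{equation}\label{abG}
a_ib_i\in G\quad\text{for all } i.
\end{equation}

Conversely, assume (\ref{abG}). Choose $z_i\in\Z(U)\cap a_iG$, and choose $t_j\in\Z(U)T_G$ conjugate to $c_j$ under $G$. The point $y=(z_1,z_1^{-1},\dots,z_g,z_g^{-1},t_1,\dots,t_l)$ lies in $Y$ and is fixed by $\beta$. Moreover $\mu(y)\in G\cap\Z(U)T_G=T_G$. By corollary \ref{maxrank}, $X$ meets $\calE$.

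Condition (\ref{abG}) is automatic if $g=0$ or if $\Z(U)$ is connected. In general, it can be achieved by multiplying the $b_i$ by central elements, which changes neither $\mu(x)$ nor $K$.
\end{proof}

\section{Strata without fixed points}\label{counter}

In this section, we complete the proof of theorem \ref{groups}, and then construct a $\bhat$-stable piece without fixed points. For $g=0$ and $l=4$, formula (\ref{action}) gives at once:

\begin{lemma}\label{four}
Let $(c_1,c_2,c_3,c_4)$ be fixed by $s\in U\tau$. Then conjugation by $s$ inverts $c_4$. If it also inverts $c_2$, then $c_2$ commutes with $c_3c_4$.
\end{lemma}

\subsection{The case of a group with torsion}

We use two results of Borel \cite{Bo}. If $H^*(U;\ZZ)$ has $p$-torsion, then $U$ has an elementary abelian $p$-subgroup contained in no torus. Moreover, $H^*(U;\ZZ)$ is torsion-free exactly when $[U,U]$ is a product of groups $SU(n)$ and $Sp(n)$.

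\begin{proposition}\label{torsion}
If $H^*(U;\ZZ)$ has torsion, there are classes $\calC_1,\dots,\calC_4$, with $\calC_2=\calC_4$ regular, such that some stratum of $\mathcal{M}_{0,4}$ misses $\Fix(\bhat)$.
\end{proposition}

\begin{proof}
Take a minimal finite abelian subgroup contained in no torus. Up to conjugacy, it is generated by a subgroup $D\subset T$ and one more element. The group $\Z_U(D)$ is disconnected, for otherwise one of its maximal tori would contain both $D$ and this element. Choose $n\in\Z_U(D)\setminus\Z_U(D)^0$ which normalizes $T$ and preserves a Weyl chamber of $\Z_U(D)^0$. By averaging, $n$ fixes a vector $v$ in the interior of this chamber. The group $K:=T\cap\Z_U(n)$ contains $D$ and $\exp(\R v)$. Hence $\Z_U(K)^0=T$. Also $K\neq T$, since $n\notin T$.

Let $t\in T$ be regular. The representation $(n,\,t,\,(tnt)^{-1},\,t)$ has stabilizer $K$. Let the $\calC_j$ be the classes of its coordinates.

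Suppose that a point $(c_1,\dots,c_4)$ of the same stratum is fixed by $s\in U\tau$. After conjugation, $c_4=t$. Its stabilizer $K'$ then lies in $T$ and is conjugate to $K$, so $\Z_U(K')^0=T$. The centralizer of $c_2$ is a maximal torus containing $K'$, so it equals $T$. Since $s$ inverts $t$, we have $s\in T\tau$, and $s$ inverts $c_2\in T$. By lemma \ref{four}, $c_3c_4\in T$. Thus all the $c_j$ lie in $T$, and $K'=T$, a contradiction.
\end{proof}

\subsection{The case of a symplectic factor}

\begin{proposition}\label{Sp}
If $[U,U]$ has a direct factor $Sp(n)$ with $n\geq2$, there are classes $\calC_1,\dots,\calC_4$ such that some stratum of $\mathcal{M}_{0,4}$ misses $\Fix(\bhat)$.
\end{proposition}

\begin{proof}
Embed $O(2)$ in the upper left corner of $Sp(n)\subset M_n(\mathbb{H})$. Let $\epsilon\in O(2)$ be a reflection and $\varrho$ a rotation of order $3$. Consider the representation $(\epsilon,\varrho,\epsilon,\varrho)$, with stabilizer $K$, and the classes of its coordinates. These classes lie in $Sp(n)$. We have $K\cap Sp(n)=Sp(1)\times Sp(n-2)$, where $Sp(1)$ consists of scalar $2\times2$ matrices. The centralizer of this group in $Sp(n)$ is $O(2)\times\Z(Sp(n-2))$, whose only elements of order $3$ are $\varrho^{\pm1}$.

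Suppose that a representation $(c_1,\dots,c_4)$ with stabilizer $K$ is fixed by $s\in U\tau$. Then $c_2,c_4\in\{\varrho^{\pm1}\}$. As $s$ inverts $c_4$, it inverts $c_2$. By lemma \ref{four} and the relation $c_1c_2c_3c_4=1$, all the $c_j$ commute with $\varrho$. So $\varrho\in K$. This is false, because $\varrho$ does not commute with $\epsilon$.
\end{proof}

\begin{proof}[Proof of theorem \ref{groups}]
In both versions, (i) implies (ii). Propositions \ref{torsion} and \ref{Sp} show that (ii) implies (iii), and proposition \ref{typeA} shows that (iii) implies (i). In the restricted version, (ii) implies (iii$'$) by proposition \ref{torsion}, and (iii$'$) implies (i) by corollary \ref{torsionfree}.
\end{proof}

\subsection{A stable piece without fixed points}

Theorem \ref{generic} and proposition \ref{typeA} suggest that the criterion of theorem \ref{main} might always reduce to $\bhat(X)=X$. We end by showing that it does not.

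\begin{proposition}\label{PU8}
For $U=PU(8)$, $g=l=1$ and a suitable class $\calC_1$, there is a $\bhat$-stable piece which contains no fixed point of $\bhat$.
\end{proposition}

\begin{proof}
Take $\tau$ to be complex conjugation. Write $\C^8$ as a sum of two blocks $\C^4$, each with a basis $(e_k)_{k\in\ZZ/4}$. Let $c$ be equal to $\mathrm{diag}(A,A,B,B)$ on each block, where $(A,B)=(e^{2i\pi/3},e^{-2i\pi/3})$ on the first block and $(A,B)=(e^{i\pi/4},e^{3i\pi/4})$ on the second. These four numbers are distinct and different from $\pm1$. The product $AB$ is $1$ on the first block and $-1$ on the second. Let $\calC_1$ be the class of $c$.

Consider the unitary matrices $a,b$ such that $ae_k\in\C e_{k+1}$ and $be_k\in\C e_{k-1}$ on each block, and $[a,b]c=1$ in $U(8)$. If $abe_k=d_ke_k$, then $bae_k=d_{k+1}e_k$, and the relation reads
$$d_1=Ad_0,\quad d_2=Ad_1,\quad d_3=Bd_2,\quad d_0=Bd_3.$$
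Since $(AB)^2=1$, these pairs define a non-empty connected set $\mathcal{F}\subset\fiber$.

We first show that the image of $\mathcal{F}$ is a piece. Let $u\in U(8)$ commute with $a$ and $b$ up to scalars. It commutes with $c$, so it preserves the four eigenplanes of $c$. On each of them, the ratio of the eigenvalues of $ab$ is not $\pm1$. So $u$ commutes with $ab$ and is diagonal. The stabilizer is therefore the group $K$ of diagonal matrices with $u_{k+1}=\lambda u_k$ on both blocks, for a common $\lambda$, modulo scalars. It is the same at all points of $\mathcal{F}$, and $G$ is the diagonal torus. Along a path in $Y\cap\fiber$ starting in $\mathcal{F}$, the matrix $[a,b]c$ is a scalar of determinant $1$, so it remains equal to $1$. By lemma \ref{lift}, the image of $\mathcal{F}$ is a piece $X$.

By (\ref{action}), $\bhat[a,b,c]=[\bar b,\bar a,c]$. The permutation $e_k\mapsto e_{1-k}$ commutes with $c$ and conjugates $(\bar b,\bar a,c)$ into $\mathcal{F}$. So $\bhat(X)=X$.

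Suppose that $X$ contains a fixed point. After rescaling $b$, there are an antiunitary operator $J$ and a scalar $\zeta$ with
$$JaJ^{-1}=b,\qquad JbJ^{-1}=\zeta a.$$
Then $JcJ^{-1}=c^{-1}$, so the antilinear map $J$ preserves the eigenplanes of $c$. We work in one block. Since $J(ab)J^{-1}=\zeta ba$, the vectors $Je_0,Je_1$ are eigenvectors of $ba$, and the second eigenvalue is $A^{-1}$ times the first. For $e_0,e_1$, this ratio is $A$. So $J$ exchanges the lines $\C e_0$ and $\C e_1$, and likewise $\C e_2$ and $\C e_3$.

Thus $J^2e_k=z_ke_k$, and $z_{k+1}=\zeta z_k$ because $J^2aJ^{-2}=\zeta a$. The antiunitary map $Ja$ preserves the lines $\C e_0$ and $\C e_2$, so its square is $1$ on both. Since $(Ja)^2=\zeta baJ^2$, we obtain $\zeta d_1z_0=\zeta d_3z_2$, that is,
$$AB\,\zeta^2=1.$$
This cannot hold on both blocks.
\end{proof}

\end{document}
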